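\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\brac}[1]{\langle #1\rangle}

\title{The Poisson kernel on a level line and the Wang--Xue identity of length spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Using the Brownian loop measure, Wang and Xue found an identity between the lengths of closed geodesics on a hyperbolic surface and those on the complement of a closed polar set. We give a short proof by classical function theory. Cauchy's theorem expresses $1/(\ee^\ell-1)$ as the integral of a Poisson kernel along a level line of a harmonic function, and the identity follows by lifting this integral to the universal cover of the punctured surface. Neither a measure on loops nor a heat kernel is needed. The proof covers surfaces of infinite type, iterated geodesics and flat tori.

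\bigskip
\noindent\textbf{Keywords:} Poisson kernel, Riemann surface, closed geodesic, length spectrum, polar set

\noindent\textbf{MSC 2020:} 30F35, 30F45, 31A15
\end{abstract}

\section{Introduction}

Wang and Xue \cite{WX} discovered that the weight $1/(\ee^\ell-1)$ of a primitive closed geodesic of length $\ell$ splits additively when a hyperbolic surface is punctured. They proved this by identifying the weight with the mass of a free homotopy class under the Brownian loop measure of \cite{LW}. In this note we replace the loop measure by the Poisson kernel $H_D(a,z)$ of a planar open set $D$, that is, the density at $z\in\partial D$ of the harmonic measure seen from $a\in D$. The classical properties that we need are collected in Section~\ref{sec:kernel}.

Let $S=\{z\in\C : |\Im z|<\pi/2\}$ be the strip model of the hyperbolic plane. In this model, a hyperbolic isometry of translation length $\ell$ is conjugate to $z\mapsto z+\ell$. The whole proof rests on one integral.

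\begin{lem}[See Lemma~\ref{lem:key}]\label{lem:intro}
Let $u$ be a harmonic function on $S$ without critical points such that $u(z+\ell)=u(z)+c$, where $\ell,c>0$. Then
\[
\int_{\{u=0\}} H_{\{u>0\}}(z+\ell,z)\,|\dd z|=\frac{1}{\ee^\ell-1}.
\]
\end{lem}

The value does not depend on $u$. One level line can therefore measure the geodesics of two different hyperbolic metrics at once.

\subsection{The identity of length spectra}

Let $X$ be a Riemann surface without boundary, of finite or infinite type, carrying its complete hyperbolic metric. Let $P\subset X$ be closed and \emph{polar}, meaning that it has zero logarithmic capacity in every chart. Closed countable sets are examples. We give $X'=X\setminus P$ its own complete hyperbolic metric.

Closed geodesics are oriented and need not be primitive. We write $\ell_\gamma(X)$ for the length of $\gamma$, and $m(\gamma)$ for the number of times that it runs through the underlying primitive geodesic. For a closed geodesic $\gamma'$ of $X'$, the notation $\gamma'\simeq_X\gamma$ means that $\gamma'$ and $\gamma$ are freely homotopic in $X$.

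\begin{thm}[Wang--Xue; see Theorem~\ref{thm:hyp}]\label{thm:intro}
Every closed geodesic $\gamma$ of $X$ satisfies
\[
\frac{1}{m(\gamma)}\,\frac{1}{\ee^{\ell_\gamma(X)}-1}
=\sum_{\gamma'\simeq_X\gamma}\frac{1}{m(\gamma')}\,\frac{1}{\ee^{\ell_{\gamma'}(X')}-1}.
\]
\end{thm}

This is \cite[Thm.~4.2]{WX} in full generality. The same argument gives the version for flat tori \cite[Thm.~4.3]{WX}. See Theorem~\ref{thm:flat}.

For the proof, we apply Lemma~\ref{lem:intro} to $u=\Re z$ on the universal cover of $X$, which gives the left-hand side. Lifting to the universal cover of $X'$ breaks the Poisson kernel into a sum over deck transformations. After we group these by conjugacy, the same lemma gives each term on the right. Every term is nonnegative, so the rearrangement needs no estimates.

\subsection{Relation to earlier work}

The only previous proof that we know is the one in \cite{WX}. It builds the loop measure on a surface from Brownian bridges and uses its conformal invariance \cite{LW,APPS}, which is proved by a time change and a re-rooting of loops. It then computes the mass of a homotopy class from the explicit heat kernel of the hyperbolic plane, by an inversion of the Abel transform followed by an integration in time. For closed surfaces that computation is due to Le Jan \cite{LeJan}. Lemonde and Wang \cite{LeWa} adapted it to Brownian motion with killing. Hedenmalm \cite{Hed} takes the torus identity as an input and relates it to McShane's identity.

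Here Lemma~\ref{lem:intro} takes the place of the loop measure, its conformal invariance and the heat kernel computation. We keep two ideas from \cite{WX}: polar sets are negligible, and a sum over a conjugacy class can be unfolded as in Selberg's trace formula \cite{Sel}. We do not reprove the results of \cite{WX} on the loop measure itself.

The other ingredients also have precedents. The formula for the Green function under a covering goes back to Myrberg \cite{Myr}. Poisson kernels are used to compute masses of loops in the bubble decomposition of \cite{LW}, which Lawler \cite[Prop.~3.9]{Law} applied to the annulus, and in the Fredholm determinants of Dub\'edat \cite{Dub}. The contour integral in Section~\ref{sec:key} is half of the one that defines the index of a holomorphic fixed point \cite[\S12]{Mil}.

\section{Poisson kernel of planar open sets}\label{sec:kernel}

This section contains only standard material, for which we refer to \cite{GM,Ran}. We use three properties of a relatively closed polar subset $Q$ of a planar domain \cite[\S3.6 and Thm.~5.3.1]{Ran}. It does not disconnect the domain. A harmonic function on its complement that is locally bounded near $Q$ extends harmonically across $Q$. Finally, $Q$ misses some vertical line, because its projection to $\R$ is again polar.

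Let $D$ be an open subset of a half-plane, not necessarily connected, and let $a\in D$. Call $v$ \emph{admissible} for $(D,a)$ if it is nonnegative and superharmonic on $D$, and $v(z)+\log|z-a|$ is harmonic near $a$. The \emph{Green function} $G_D(a,\cdot)$ is the least admissible function. It is harmonic off $a$, and it is zero on the components that do not contain $a$.

Suppose that near $z\in\partial D$ the set $D$ is one side of an analytic arc. Then $G_D(a,\cdot)$ vanishes on the arc and extends across it by reflection. The \emph{Poisson kernel} $H_D(a,z)\ge0$ is $1/(2\pi)$ times its inward normal derivative at $z$. The measure $H_D(a,z)\,|\dd z|$ is conformally invariant, and in the upper half-plane
\begin{equation}\label{eq:halfplane}
H_\HH(a,x)=\frac1\pi\,\frac{\Im a}{|x-a|^2}=\frac1\pi\,\Im\frac{1}{x-a}.
\end{equation}

\begin{lem}[See \cite{Myr,Ran}]\label{lem:green}
The Green function has the following properties.
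\begin{itemize}
\item[\rm(i)] \emph{(Exhaustion)} If $D_n\uparrow D$, then $G_{D_n}\uparrow G_D$.
\item[\rm(ii)] \emph{(Polar sets)} If $Q\subset D$ is relatively closed and polar, then $G_{D\setminus Q}=G_D$ on $D\setminus Q$.
\item[\rm(iii)] \emph{(Coverings)} If $f:D'\to D$ is a holomorphic covering whose deck group is transitive on each fibre, then $G_D(a,f(z))=\sum_{f(b)=a}G_{D'}(b,z)$.
\end{itemize}
\end{lem}

\begin{proof}
(i) By minimality the sequence increases and is at most $G_D$. By Harnack's theorem its limit is admissible.

(ii) By minimality $G_{D\setminus Q}\le G_D$. Hence $G_{D\setminus Q}(a,\cdot)$ extends across $Q$, and the extension is admissible for $(D,a)$.

(iii) The left-hand side is admissible for every $(D',b)$. Subtracting the terms on the right one at a time, and using minimality each time, we see that it dominates the sum. By Harnack's theorem the sum is harmonic apart from its logarithmic poles. It is invariant under the deck group, so it descends to an admissible function for $(D,a)$. This gives the reverse inequality.
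\end{proof}

\begin{remark}\label{rem:diff}
Taking normal derivatives along a common analytic boundary arc gives the corresponding statements for $H$. Indeed, in (i) and (iii) we have an increasing limit of nonnegative harmonic functions that vanish on the arc, as does the limit. Their reflections are thus uniformly bounded near each point of the arc, so their derivatives converge there.
\end{remark}

\section{Poisson kernel on a level line}\label{sec:key}

In this section we prove Lemma~\ref{lem:intro}. We work in a slightly narrower strip, where all boundaries are piecewise analytic, and then pass to a monotone limit.

\begin{lem}\label{lem:key}
Let $u$ be a harmonic function on $S$ without critical points such that $u(z+\ell)=u(z)+c$, where $\ell,c>0$. With $D=\{u>0\}$, we have
\[
\int_{\{u=0\}}H_D(z+\ell,z)\,|\dd z|=\frac1{\ee^\ell-1}.
\]
\end{lem}

\begin{proof}
For $0<t<1$, put $S_t=tS$ and $D_t=D\cap S_t$. By Sard's theorem, $\partial S_t$ is transverse to $\{u=0\}$ for almost every $t$. For such $t$ we show that
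\begin{equation}\label{eq:trunc}
\int_{\{u=0\}\cap S_t}H_{D_t}(z+\ell,z)\,|\dd z|=\frac1{\ee^{\ell/t}-1}.
\end{equation}
The lemma follows as $t\uparrow1$, by Lemma~\ref{lem:green}(i), Remark~\ref{rem:diff} and monotone convergence.

\medskip
\emph{Only one component contributes.}
The function $u(z)-(c/\ell)\Re z$ is periodic, hence bounded on $\overline{S_t}$. So $D_t$ contains all points of $S_t$ far to the right and none far to the left, and it has exactly one unbounded component $U$. Since $D_t+\ell\subset D_t$, we have $U+\ell\subset U$.

If the integrand in \eqref{eq:trunc} is nonzero at $z$, then $z\in\partial V$ and $z+\ell\in V$ for some component $V$ of $D_t$. Then $V+\ell$ meets $V$ and is therefore contained in $V$. Thus $V$ is unbounded, and $V=U$. The left-hand side of \eqref{eq:trunc} is consequently
\begin{equation}\label{eq:U}
\int_{\partial U\cap S_t}H_U(z+\ell,z)\,|\dd z|.
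\end{equation}

\emph{Mapping to the half-plane.}
By the minimum principle, $u>0$ inside every Jordan curve in $U$, so $U$ is simply connected. By transversality, $\partial U$ is a piecewise analytic one-manifold, and outside a compact set it consists of two horizontal rays. Hence $U$ is a Jordan domain in the sphere. By Carath\'eodory's theorem, there is a conformal map $\psi:U\to\HH$ that extends to a homeomorphism of the closures with $\psi(\infty)=\infty$.

In the coordinate $\zeta=\ee^{-z/t}$, the end of $U$ is a half-disk centered at $0$. By Schwarz reflection, $1/\psi$ has a simple zero at $\zeta=0$. In other words, $\psi(z)\sim\kappa\,\ee^{z/t}$ as $z\to\infty$ in $\overline U$, with $\kappa\ne0$. The map
\[
\phi(w)=\psi\big(\psi^{-1}(w)+\ell\big)
\]
is a continuous self-map of $\HH\cup\R$, holomorphic in $\HH$. It has no fixed point there, being conjugate to a translation, and $\phi(w)/w\to\lambda:=\ee^{\ell/t}$ as $w\to\infty$.

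\medskip
\emph{Cauchy's theorem.}
Let $C_R$ be the upper semicircle from $R$ to $-R$. As $R\to\infty$,
\begin{equation}\label{eq:cauchy}
\int_{-R}^R\frac{\dd x}{x-\phi(x)}=\int_{C_R}\frac{\dd w}{\phi(w)-w}\;\longrightarrow\;\frac{\pi\ii}{\lambda-1}.
\end{equation}
Take imaginary parts, divide by $\pi$, and write $x=\psi(z)$ with $z\in\partial U$. If $z\in\partial S_t$, then $z+\ell\in\partial U$, so $\phi(x)$ is real and contributes nothing. If $z\in S_t$, then $z+\ell\in U$, and \eqref{eq:halfplane} and conformal invariance give
\[
\frac1\pi\,\Im\frac{1}{x-\phi(x)}\,\dd x=H_\HH(\phi(x),x)\,\dd x=H_U(z+\ell,z)\,|\dd z|.
\]
So \eqref{eq:U} equals $1/(\lambda-1)$, which proves \eqref{eq:trunc}.
\end{proof}

\begin{remark}
For $u=\Re z$, the value can be checked by separation of variables. In the half-strip, $H_D(\ii y+\ell,\ii y)=\frac2\pi\sum_{k\ge1}\ee^{-k\ell}\sin^2\big(k(y+\frac\pi2)\big)$, and the integral over $|y|<\pi/2$ is $\sum_{k\ge1}\ee^{-k\ell}$.
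\end{remark}

\section{Removing a polar set}

\subsection{On hyperbolic surfaces}

\begin{thm}\label{thm:hyp}
Let $X$ be a Riemann surface with a complete hyperbolic metric, let $P\subset X$ be closed and polar, and let $X'=X\setminus P$. Every closed geodesic $\gamma$ of $X$ satisfies
\[
\frac{1}{m(\gamma)}\,\frac{1}{\ee^{\ell_\gamma(X)}-1}
=\sum_{\gamma'\simeq_X\gamma}\frac{1}{m(\gamma')}\,\frac{1}{\ee^{\ell_{\gamma'}(X')}-1}.
\]
If $\gamma$ is primitive, so is every $\gamma'$ in the sum.
\end{thm}

\begin{proof}
Put $\ell=\ell_\gamma(X)$ and $m=m(\gamma)$. Write $X=\Gamma\backslash S$, with $\gamma$ represented by $g(w)=w+\ell$. The centralizer $Z$ of $g$ in $\Gamma$ is generated by $w\mapsto w+\ell/m$. The preimage $Q\subset S$ of $P$ is closed, polar and $\Gamma$-invariant. After conjugating by a real translation, we may assume that $Q$ misses the segment $L=S\cap\ii\R$.

Let $f:\HH\to S\setminus Q$ be a holomorphic universal covering. The lifts through $f$ of the elements of $\Gamma$ form a Fuchsian group $\Gamma'$ with $X'=\Gamma'\backslash\HH$. The relation
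\[
f\circ h=\rho(h)\circ f
\]
defines the surjection $\rho:\Gamma'\to\Gamma$ induced by the inclusion $X'\subset X$. Its kernel $N$ is the deck group of $f$. Let $E=\rho^{-1}(g)$ be the set of lifts of $g$, on which $N$ acts by conjugation.

\medskip
\emph{Geodesics as orbits.}
For $h\in E$ and $z\in\HH$, the Schwarz--Pick lemma gives $d_\HH(z,hz)\ge d_S(f(z),gf(z))\ge\ell$. So $h$ is hyperbolic, and we denote its translation length by $\ell(h)$. Since $\rho$ is onto, the geodesics $\gamma'\simeq_X\gamma$ correspond bijectively to the conjugacy classes of $\Gamma'$ that meet $E$.

Let $h\in E$ represent $\gamma'$, and write $h=\delta^{m(\gamma')}$, where $\delta$ generates the centralizer of $h$. Then $\rho(\delta)\in Z$ is the translation by $\ell/m(\gamma')$. In particular $\brac\delta\cap N$ is trivial, so $N$ acts freely on $E$. The conjugates of $h$ in $E$ are the elements $k^{-1}hk$ with $k\in\rho^{-1}(Z)$. The number of $N$-orbits in $E$ that represent $\gamma'$ is therefore
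\begin{equation}\label{eq:count}
\#\big(\brac\delta\backslash\rho^{-1}(Z)/N\big)=\big[Z:\brac{\rho(\delta)}\big]=\frac{m}{m(\gamma')}.
\end{equation}
This also proves the last assertion of the theorem.

\medskip
\emph{Lifting the kernel.}
Let $S^+=S\cap\{\Re w>0\}$, $u=\Re f$ and $D=\{u>0\}$. The function $u$ is harmonic and $N$-invariant, has no critical points, and satisfies $u\circ h=u+\ell$ for $h\in E$. The map $f:D\to S^+\setminus Q$ is a covering, and $N$ is transitive on its fibres. If $u(z)=0$, the fibre over $gf(z)$ consists of the distinct points $hz$, $h\in E$. By Lemma~\ref{lem:green}(ii), (iii) and Remark~\ref{rem:diff},
\begin{equation}\label{eq:lift}
H_{S^+}\big(gf(z),f(z)\big)\,|f'(z)|=\sum_{h\in E}H_D(hz,z)\qquad\text{whenever }u(z)=0.
\end{equation}

\emph{Unfolding.}
Let $\widetilde L$ be one lift of $L$, so that $\{u=0\}$ is the disjoint union of the arcs $n\widetilde L$, $n\in N$. We integrate \eqref{eq:lift} over $\widetilde L$. The left-hand side gives
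\[
\int_L H_{S^+}(w+\ell,w)\,|\dd w|=\frac1{\ee^\ell-1},
\]
by Lemma~\ref{lem:key} for the function $\Re w$. On the right all terms are nonnegative, so we may group them into $N$-orbits. By conformal invariance, the orbit of $h$ contributes
\begin{align*}
\sum_{n\in N}\int_{\widetilde L}H_D(n^{-1}hnz,z)\,|\dd z|
&=\sum_{n\in N}\int_{n\widetilde L}H_D(hz,z)\,|\dd z|\\
&=\int_{\{u=0\}}H_D(hz,z)\,|\dd z|=\frac1{\ee^{\ell(h)}-1}.
\end{align*}
The last equality is Lemma~\ref{lem:key}, transported by a conformal map $\HH\to S$ that conjugates $h$ to $z\mapsto z+\ell(h)$. Counting the orbits by \eqref{eq:count}, we obtain
\[
\frac1{\ee^\ell-1}=\sum_{\gamma'\simeq_X\gamma}\frac{m}{m(\gamma')}\,\frac1{\ee^{\ell_{\gamma'}(X')}-1}.
\]
Dividing by $m$ gives the theorem.
\end{proof}

\subsection{On flat tori}

For a torus the half-strip becomes a half-plane, and the left-hand side is read off from \eqref{eq:halfplane}.

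\begin{thm}\label{thm:flat}
Let $T=\C/\Lambda$ be a flat torus, let $P\subset T$ be nonempty, closed and polar, and give $T'=T\setminus P$ its complete hyperbolic metric. Every closed geodesic $\gamma$ of $T$ satisfies
\[
\frac{\Area(T)}{\pi\,\ell_\gamma(T)^2}=\sum_{\gamma'\simeq_T\gamma}\frac1{m(\gamma')}\,\frac1{\ee^{\ell_{\gamma'}(T')}-1}.
\]
\end{thm}

\begin{proof}
Let $\gamma$ be represented by $g(w)=w+\tau$, and put $m=m(\gamma)$. Complete $\tau/m$ to a positively oriented basis of $\Lambda$. After a rotation, the second basis vector is $\ii b$ with $b>0$. Then $\Re\tau>0$ and $b\Re\tau=m\Area(T)$. After a translation, the preimage $Q$ of $P$ misses $\ii\R$. We follow the previous proof with $S=\C$ and $\Gamma=Z=\Lambda$, and with
\[
L=[0,\ii b),\qquad N=\rho^{-1}(\ii b\Z).
\]

The hyperbolic metric of $T'$ dominates that of $T\setminus\{p\}$ for any $p\in P$. The latter dominates a positive multiple of the flat metric, because its density tends to infinity at $p$. So each $h\in E$ has displacement bounded away from zero and is hyperbolic. As before, $\rho(\delta)=\tau/m(\gamma')$. Hence $\brac\delta\cap N$ is trivial, $N$ acts freely on $E$, and the number of orbits representing $\gamma'$ is
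\[
\big[\Lambda:\Z\,\tau/m(\gamma')+\ii b\Z\big]=m/m(\gamma').
\]

Formula \eqref{eq:lift} is unchanged, since it uses only the deck group $\ker\rho$. The function $u=\Re f$ is $N$-invariant, it satisfies $u\circ h=u+\Re\tau$ for $h\in E$, and the arcs $n\widetilde L$, $n\in N$, still partition $\{u=0\}$. So the orbit of $h$ again contributes $1/(\ee^{\ell(h)}-1)$. On the left, \eqref{eq:halfplane} gives
\[
\int_L H_{S^+}(w+\tau,w)\,|\dd w|=\frac{b\Re\tau}{\pi|\tau|^2}=\frac{m\Area(T)}{\pi\,\ell_\gamma(T)^2}.
\]
We divide by $m$ to conclude.
\end{proof}

\end{document}
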